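\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sv}{\mathsf{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\title{Higher Order Spectral Properties of the Hypergraph Laplacian:\\ Optimal Comparison with Procedural Minimizers}
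\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Tang and Zhang derived a non-linear Laplacian from a diffusion process on a hypergraph. They showed that the second value $\gamma_2$ obtained by successively minimizing the discrepancy ratio is an eigenvalue, but that the third minimizer need not be an eigenvector. Li and Milenkovic later constructed higher eigenvalues $\lambda_k$ by a topological min-max principle. The resulting comparison between the two sequences loses a factor $k$.

We prove that if every edge has at most $r$ nodes, then
\[
\gamma_k\le\lambda_k\le O(\min\{\log r,\log^2k\})\cdot\gamma_{2k}.
\]
This factor is optimal for all $k$ and $r$, even if $2k$ is replaced by an arbitrarily large index. More generally, for all $k\le m$ and all $r$, we determine up to a constant factor the best bound on $\lambda_k$ that follows from $m$ orthogonal vectors with small discrepancy ratio.

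We also show that $\gamma_k$ is always within a factor $O(\sqrt k)$ of some eigenvalue. This is optimal already when every edge has at most three nodes.
\end{abstract}

\section{Introduction}

Building on work of Louis~\cite{Lou15}, Chan, Tang and Zhang~\cite{CTZ15} constructed a Laplacian that captures edge expansion in hypergraphs. Let $H=(V,E)$ have $n$ nodes and edge weights $w_e\ge0$, and assume that every node weight $w_u:=\sum_{e\ni u}w_e$ is positive. The \emph{rank} of $H$ is the largest size of an edge. For $f,g\in\R^V$, write $\langle f,g\rangle_w:=\sum_uw_uf(u)g(u)$ and
\[
\Delta_e(f):=\max_{u,v\in e}(f(u)-f(v)),\qquad Q(f):=\sum_{e\in E}w_e\Delta_e(f)^2,\qquad \D_w(f):=\frac{Q(f)}{\|f\|_w^2}.
\]
On indicator vectors, the \emph{discrepancy ratio} $\D_w$ is the edge expansion. In the diffusion process, each edge $e$ moves measure at rate $w_e\Delta_e(f)$ from its nodes with the largest $f$ value to those with the smallest. The process has the form $\frac{df}{dt}=-\Lo_wf$ for a unique operator $\Lo_w$, whose Rayleigh quotient is $\D_w$. This operator is conjugate to the normalized Laplacian of~\cite{CTZ15}, and we simply call it the Laplacian.

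\smallskip\noindent\emph{Procedural Minimizers.}
Start from $f_1:=\vec1$, and let $f_k$ minimize $\D_w$ among the non-zero vectors orthogonal to $f_1,\dots,f_{k-1}$. The values $\gamma_k:=\D_w(f_k)$ are non-decreasing, and they can depend on how ties are broken. A related parameter $\xi_k$ is the minimum of $\max_i\D_w(g_i)$ over all non-zero mutually orthogonal $g_1,\dots,g_k$. Clearly $\xi_k\le\gamma_k$.

The main theorem of~\cite{CTZ15} shows that $\gamma_2$ is an eigenvalue of $\Lo_w$, whereas $f_3$ need not be an eigenvector. For this reason, the higher order Cheeger inequalities and the approximation algorithms in the journal version~\cite{CLTZ18} concern these parameters instead of the spectrum.

\smallskip\noindent\emph{Min-Max Eigenvalues.}
The \emph{genus} $\gen(A)$ of a compact set $A=-A$ not containing $0$ is the least $j$ for which there is an odd continuous map $A\to\R^j\setminus\{0\}$. By a result of Li and Milenkovic~\cite{LM18} (see Lemma~\ref{lem:eigen}), the numbers
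\[
\lambda_k:=\inf_{\gen(A)\ge k}\ \max_{f\in A}\D_w(f),\qquad 1\le k\le n,
\]
are eigenvalues of $\Lo_w$. For 2-graphs, $\lambda_k=\gamma_k$.

\smallskip\noindent\textbf{How Far Apart Are the Two Sequences?}
Taking $A$ to be the unit sphere of a subspace and applying \cite[Lemma~1.3]{CTZ15} gives $\lambda_k\le k\gamma_k$. Replacing each edge by a clique gives $\lambda_k\le O(r)\gamma_{2k}$. These are the best comparisons that we know from earlier work. We reduce both losses exponentially, and show that no further reduction is possible.

\subsection{Our Contributions and Results}

Throughout, $c$ and $C$ denote positive absolute constants that may change between occurrences. For $2\le k\le m$ and $r\ge2$, put
\[
s:=m-k+1,\qquad \ell:=\min\bigl\{\log r,\ \log^2(1+\min\{k,s\})\bigr\}.
\]

\begin{theorem}[Higher Eigenvalues and Procedural Minimizers]\label{th:main}
Let $H$ have rank at most $r$, and let $2\le k\le n$. The following statements hold for every sequence of procedural minimizers.
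\begin{compactitem}
\item[1.] $\gamma_k\le\lambda_k\le\gamma_2+\dots+\gamma_k$.
\item[2.] If $2k\le n$, then $\lambda_k\le C\min\{\log r,\log^2k\}\cdot\gamma_{2k}$.
\item[3.] If $k\le m\le n$, then $\lambda_k\le C\,\frac ms\,\ell\cdot\xi_m\le C\,\frac ms\,\ell\cdot\gamma_m$.
\item[4.] One of the eigenvalues $\lambda_2,\dots,\lambda_k$ lies in $[\gamma_k/T,\,T\gamma_k]$, where $T:=\frac12(1+\sqrt{4k-7})$.
\end{compactitem}
\end{theorem}

The second and third statements are the main upper bounds. The first and fourth have short proofs, and for $k=2$ each of them says that $\gamma_2$ is an eigenvalue. All four are optimal up to constant factors.

\begin{theorem}[Optimality]\label{th:opt}
For all $2\le k\le m$ and $r\ge2$, each of the following holds for some hypergraph.
\begin{compactitem}
\item[1.] The rank is at most $3$, and $\lambda_k\ge c\,\frac ms\,\gamma_m>0$ for some sequence of procedural minimizers. For $m=k$, this reads $\lambda_k\ge ck\gamma_k$.
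\item[2.] The rank is at most $r$, and $\lambda_k\ge c\min\{\log r,\log^2k\}\cdot\gamma_m>0$ for every sequence of procedural minimizers.
\item[3.] The rank is at most $r$, and $\lambda_k\ge c\,\frac ms\,\ell\cdot\xi_m>0$.
\item[4.] The rank is at most $3$, and for some sequence of procedural minimizers with $\gamma_k>0$, every non-zero eigenvalue $\lambda$ of $\Lo_w$ (min-max or not) satisfies $\max\{\lambda/\gamma_k,\gamma_k/\lambda\}\ge c\sqrt k$.
\end{compactitem}
\end{theorem}

Thus the worst ratio $\lambda_k/\xi_m$ is $\Theta(\frac ms\ell)$ for all parameters.\footnote{The factor $m/s$ is needed even for $r=2$. For 2-graphs, $\xi_m$ is the average of the $m$ smallest eigenvalues, although a remark in~\cite{CTZ15} identifies it with the $m$-th one.} For $r\ge3$, the worst ratio $\lambda_k/\gamma_m$ has the same order whenever one of $m/s$, $s$ and $r$ is bounded. In the remaining range, our bounds on this second ratio differ by a factor $O(\min\{m/s,\ell\})$, and we do not determine its order.

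\smallskip\noindent\textbf{Our Techniques.}
To bound $\lambda_k$ from above, we construct non-linear spheres of test vectors. For the factor $\log r$, we smooth $Q$ by a Gaussian. All critical points of a suitable quotient then have Morse index at least $k$, so a small $(k-1)$-sphere can flow outwards without being caught. For the factor $\log^2k$, we localize the given vectors. Linear dimension reduction would lose a factor depending on the rank, so we use a non-linear sketch that has small oscillation on every box. The matching lower bound reduces to a genus bound for functions of low influence on the discrete cube. We prove it by bounding Morse indices through von Neumann entropy.

\smallskip\noindent\emph{Organization of Paper.}
Theorem~\ref{th:main} is proved in Section~\ref{sec:upper}, and the genus bound in Section~\ref{sec:cube}. Appendix~\ref{sec:example} contains the examples that prove Theorem~\ref{th:opt}.

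\subsection{Related Work}

\emph{Eigenvalues of hypergraph Laplacians.}
The existence of eigenvalues other than $0$ and $\gamma_2$ was left open in~\cite{CLTZ18}. Macgregor and Sun~\cite{MS21} gave examples. Li and Milenkovic~\cite{LM18} and Jost and Zhang~\cite{JZ21} related min-max eigenvalues to expansion through nodal domains. Lau, Tung and Wang~\cite{LTW23} developed a different theory based on reweighted graphs.

\emph{Higher order Cheeger inequalities.}
For 2-graphs these are due to~\cite{LOT14,LRTV12}. The sharp form was recently proved by Y.~Li~\cite{Li26}, who reports an independent proof by Lau. From~\cite{LOT14} we take the plan of combining radial projection, isotropy, dimension reduction and Lipschitz cut-offs. The random ball partition is from~\cite{CCG98}. As in~\cite{Li26}, we count exactly by tracking the mass of a cluster away from its main direction.

\emph{Waist inequalities.}
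Lemma~\ref{lem:gauss} was suggested by Gromov's Gaussian waist theorem~\cite{Gro03} and its version for odd maps~\cite{AK18}. Our proof does not use them.

\emph{Functions of low influence.}
One step in Section~\ref{sec:cube} is the hypercontractive argument of Kahn, Kalai and Linial~\cite{KKL88} and Friedgut~\cite{Fri98}. Another uses the subadditivity of matrix entropy~\cite{CT14}.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, and $\Delta_A(h):=\max_Ah-\min_Ah$ for any finite set $A$. Logarithms are natural. We use the truncations
\[
\clip(y):=\min\{1,\max\{0,y\}\},\qquad \psi_\tau(y):=\sgn(y)\clip(|y|/\tau-1).
\]
Note that $\sqrt Q$ is a seminorm.

\smallskip\noindent\textbf{Genus.}
We use the following standard facts~\cite{Rab86}. The sphere $S^{k-1}$ has genus $k$. An odd continuous map that avoids $0$ cannot decrease the genus. Genus is subadditive under finite unions. Intersecting with a subspace of codimension $j$ decreases it by at most $j$.

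\smallskip\noindent\textbf{Even Morse Functions.}
If $G$ is smooth and even on $\R^d$, then for almost every symmetric matrix $B$, all critical points of $G(x)+x^\T Bx$ are non-degenerate. This is clear at $0$. Elsewhere it follows from Sard's theorem, because $(x,B)\mapsto\nabla G(x)+2Bx$ is a submersion for $x\ne0$.

\smallskip\noindent\textbf{Laplacian.}
By \cite[Lemmas~3.2 and~3.3]{CTZ15}, we have $\langle f,\Lo_wf\rangle_w=Q(f)$, and the one-sided derivative of $Q/2$ at $f$ in the direction $-\Lo_wf$ is $-\|\Lo_wf\|_w^2$. Since~\cite{LM18} uses a set-valued operator, we record why its result applies to $\Lo_w$.

\begin{lemma}[Min-Max Values Are Eigenvalues]\label{lem:eigen}
Each $\lambda_k$ is an eigenvalue of $\Lo_w$.
\end{lemma}
\begin{proof}
By \cite[Section~3]{LM18}, there is a unit vector $f$ with $Q(f)=\lambda_k$ such that $\lambda_kf$ is a subgradient of $Q/2$ at $f$ with respect to $\langle\cdot,\cdot\rangle_w$. The subgradient inequality in the direction $-\Lo_wf$ gives $\|\Lo_wf\|_w^2\le\lambda_k\langle f,\Lo_wf\rangle_w=\lambda_k^2$. Hence $\|\Lo_wf-\lambda_kf\|_w^2=\|\Lo_wf\|_w^2-\lambda_k^2\le0$.
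\end{proof}

\section{Bounding Higher Eigenvalues of the Laplacian}\label{sec:upper}

For a 2-graph, Ky Fan's principle gives $\sum_{i\le m}Q(f_i)\ge\lambda_1+\dots+\lambda_m\ge s\lambda_k$ for all orthonormal $f_1,\dots,f_m$. In this section we extend the resulting bound on $\lambda_k$ to hypergraphs.

\begin{theorem}[Eigenvalues and Orthonormal Vectors]\label{th:fan}
Let $H$ have rank at most $r$, let $f_1,\dots,f_m$ be orthonormal, and put $\En:=\sum_iQ(f_i)$. Then $\lambda_k\le C\ell\,\En/s$ for $2\le k\le m$.
\end{theorem}

For a finite set $A\subset\R^m$, let $b(A)$ be the length of the diagonal of the smallest axis-parallel box containing $A$. Thus $\diam A\le b(A)$. With $F(u):=(f_1(u),\dots,f_m(u))$ and $b_e:=b(F(e))$, we have $\En=\sum_ew_eb_e^2$.

\subsection{Gaussian Smoothing and Dependence on the Rank}

\begin{lemma}[Non-Linear Spheres at the Gaussian Mean]\label{lem:gauss}
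Let $q$ be the square of a seminorm on $\R^m$, and let $g$ be a standard Gaussian vector. For every $\Lambda>\E q(g)/s$, there is an odd continuous map from $S^{k-1}$ into $\{x:q(x)<\Lambda|x|^2\}$.
\end{lemma}
\begin{proof}
We may assume $q\ne0$. The function $h(x):=\E q(x+g)$ is smooth, positive, even and convex, and $h\ge q$. The heat equation and the homogeneity of $q$ give
\begin{equation}\label{eq:heat}
\tr\nabla^2h(x)+\langle x,\nabla h(x)\rangle=2h(x).
\end{equation}
Fix $\eps>0$ and put $G(x):=\log h(x)-(1+\eps)\log(|x|^2+s)$.

At a critical point $x$ of $G$, we have $\nabla h=2\mu x$, where $\mu:=(1+\eps)h/(|x|^2+s)>0$. So \eqref{eq:heat} gives $\tr\nabla^2h=2h-2\mu|x|^2<2\mu s$. As $\nabla^2h\succeq0$, at most $s-1$ of its eigenvalues are at least $2\mu$. At this point,
\[
\nabla^2G=\frac{\nabla^2h-2\mu\I}{h}-\frac{4\eps(1+\eps)\,xx^\T}{(|x|^2+s)^2},
\]
so $\nabla^2G$ has at least $m-s+1=k$ negative eigenvalues.

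Consider the ball $|x|^2\le2s/\eps$. On its boundary, \eqref{eq:heat} gives $\langle x,\nabla G\rangle\le2-\frac{4(1+\eps)}{2+\eps}<0$. Add a small generic quadratic form to $G$. The resulting even function $\widetilde G$ satisfies the same strict inequality on the boundary. It has finitely many critical points in the ball, all non-degenerate and of index at least $k$.

Each trajectory of $-\nabla\widetilde G$ in the ball either reaches the boundary transversally or converges to a critical point. Those of the second kind lie in finitely many stable manifolds of dimension at most $m-k$. Since $(k-1)+(m-k)<m$, almost every linear map $\R^k\to\R^m$ sends $S^{k-1}$ to a set that misses these manifolds. Choose such a map of small norm, and follow the flow to the boundary. This gives an odd continuous map. If the quadratic form and the linear map are small enough, then $G\le G(0)+\eps$ on its image. There,
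\[
\frac{q(x)}{|x|^2}\le\frac{h(x)}{|x|^2}\le\frac{h(0)}s\cdot\ee^\eps\Bigl(1+\frac\eps2\Bigr)\Bigl(1+\frac2\eps\Bigr)^\eps,
\]
which is less than $\Lambda$ for small $\eps$.
\end{proof}

\subsection{Localization Independent of the Rank}

Write $\hat z:=z/|z|$ and $\hat A:=\{\hat z:z\in A\}$. For a finite set $A$ with $M:=\max_{z\in A}|z|>0$,
\begin{equation}\label{eq:normalize}
b(A)\le M/2\quad\Longrightarrow\quad 0\notin A\ \text{ and }\ b(\hat A)\le8b(A)/M.
\end{equation}
Indeed, fix $y\in A$ with $|y|=M$. Every $z\in A$ has $|z|\ge M/2$ and $|z|(\hat z-\hat y)=z-y+(M-|z|)\hat y$. So the $i$-th side of the box of $\hat A$ has length at most $\frac4M(\Delta_A(z_i)+b(A)|\hat y_i|)$.

\begin{lemma}[Sketch Respecting Boxes]\label{lem:sketch}
There is a random function $\vp:\R^m\to\R$ with the following properties, where $c_0:=1/512$.
\begin{compactitem}
\item[1.] $|\vp(z)|\le|z|$ for all $z$.
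\item[2.] $\E(\vp(z)-\vp(z'))^2\ge c_0|z-z'|^2$ for all $z,z'$.
\item[3.] $\E\Delta_A(\vp)^2\le Cb(A)^2$ for every finite set $A$.
\end{compactitem}
\end{lemma}
\begin{proof}
Let $\tau$ have density $2\tau$ on $[0,1]$. For $|y|\le1$, we have $\E\psi_\tau'(y)=|y|$ and $\E\psi_\tau'(y)^2\le2\log2$. For $-1\le a\le a'\le1$, put $Z:=\psi_\tau(a')-\psi_\tau(a)\in[0,2]$ and $\mu:=\max\{|a|,|a'|\}$. Then $\E Z=\int_a^{a'}|y|\,dy\ge\mu(a'-a)/4$ and $\Pr[Z\ne0]\le\mu^2$. Using the Cauchy--Schwarz inequality for both bounds on $\E Z^2$, we get
\begin{equation}\label{eq:Z}
\E Z\le\mu(a'-a),\qquad (a'-a)^2/16\le\E Z^2\le2(a'-a)^2.
\end{equation}
Take copies $\tau_i$ of $\tau$, uniform signs $\sigma_i$, and a uniform angle $\alpha$, all independent. Define $\vp(0):=0$ and
\[
\vp(z):=|z|\cos\Bigl(\alpha+\frac12\sum_i\sigma_i\psi_{\tau_i}(\hat z_i)\Bigr).
\]
The first statement is clear.

For the second, note that $\E\vp(z)^2=|z|^2/2$, so we may assume $z,z'\ne0$. The expectation equals $\frac12(|z|^2+|z'|^2)-|z||z'|\prod_i\E\cos(Z_i/2)$, where $Z_i$ is the increment of $\psi_{\tau_i}$ between $\hat z_i$ and $\hat z_i'$. Since $0\le\cos y\le1-y^2/4$ on $[0,1]$, the product is at most $\exp(-|\hat z-\hat z'|^2/256)\le1-c_0|\hat z-\hat z'|^2$. Now use $|z-z'|^2=(|z|-|z'|)^2+|z||z'||\hat z-\hat z'|^2$.

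For the third, let $M:=\max_A|z|$. If $b(A)\ge M/2$, then $\Delta_A(\vp)\le2M\le4b(A)$. Otherwise, let $Z_i$ be the increment of $\psi_{\tau_i}$ over the $i$-th side of the box of $\hat A$. The corresponding vector $(\mu_i)$ has norm at most $1+b(\hat A)\le5$. Independence and \eqref{eq:Z} give
\[
\E\Bigl(\sum_iZ_i\Bigr)^2\le\Bigl(\sum_i\E Z_i\Bigr)^2+\sum_i\E Z_i^2\le27\,b(\hat A)^2.
\]
As $\Delta_A(\vp)\le b(A)+M\sum_iZ_i$, the statement follows from \eqref{eq:normalize}.
\end{proof}

The next lemma produces at least $m$ test vectors. Its loss depends only on the number of extra vectors.

\begin{lemma}[A Cube of Test Vectors]\label{lem:test}
There are an integer $t\ge0$ and mutually orthogonal vectors $h_1,\dots,h_{m+t}$ with $\|h_a\|_w\ge c$ such that
\[
Q\Bigl(\sum_ay_ah_a\Bigr)\le C\log^2(t+2)\cdot\En\qquad\text{for all }y\in[-1,1]^{m+t}.
\]
\end{lemma}
\begin{proof}
Fix $\eta:=1/1000$ and $\delta:=1/80$. Let $\rho(u):=|F(u)|$. On the set $V_+$ where $\rho>0$, put $x_u:=F(u)/\rho(u)$ and $\nu(u):=w_u\rho(u)^2$. Each test vector will be $\rho\theta$ for some $\theta:V_+\to\R$, extended by zero. The map $\theta\mapsto\rho\theta$ is an isometry on $L^2(\nu)$.

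Orthonormality gives $\nu(V_+)=m$, and $\sum_u\nu(u)\langle x_u,v\rangle^2=1$ for unit vectors $v$. Since $1\le\langle x_u,\hat v\rangle^2+|x_u-v|^2$ for $v\neq0$, we obtain
\begin{equation}\label{eq:iso}
\nu(S)\le1+\sum_{u\in S}\nu(u)|x_u-v|^2\qquad(S\subseteq V_+,\ v\in\R^m).
\end{equation}
In particular, $B(v,R):=\{u:|x_u-v|\le R\}$ has $\nu$-mass at most $2$ if $R\le1/2$.

Let $\rho_e:=\max_{u\in e}\rho(u)$, and call $e$ \emph{short} if $8b_e<\eta\rho_e$. By \eqref{eq:normalize}, a short edge lies in $V_+$ and has $\beta_e:=b(\{x_u:u\in e\})\le8b_e/\rho_e<\eta$. Suppose $|\theta|\le2$. Then $\Delta_e(\rho\theta)$ is at most $2b_e+\rho_e\Delta_e(\theta)$ on short edges, and at most $4\rho_e\le Cb_e$ on the others. Hence
\begin{equation}\label{eq:short}
Q(\rho\theta)\le C\En+2\sum_{e\text{ short}}w_e\rho_e^2\Delta_e(\theta)^2,\qquad \sum_{e\text{ short}}w_e\rho_e^2\beta_e^2\le64\En.
\end{equation}
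Also, if functions $\theta_a$ have disjoint supports and $|y_a|\le1$, then
\begin{equation}\label{eq:disjoint}
\Delta_e\Bigl(\sum_ay_a\theta_a\Bigr)\le2\max_a\Delta_e(\theta_a).
\end{equation}

\smallskip\noindent\textbf{Choosing Centers.}
Among the unit vectors $v$ with $\nu(B(v,\eta))\ge\delta$, choose a maximal family $v_1,\dots,v_N$ with pairwise distances greater than $4\eta$. The functions $\theta_a(u):=\clip(2-|x_u-v_a|/\eta)$ have disjoint supports and squared norms at least $\delta$. On short edges, $\Delta_e(\theta_a)\le\beta_e/\eta$. If $N\ge m$, then \eqref{eq:short} and \eqref{eq:disjoint} prove the lemma with $t=0$. So assume $d:=m-N\ge1$.

Call a center \emph{crowded} if another center is within distance $14\eta$, and \emph{isolated} otherwise. If $v_a$ is crowded, every node of $B(v_a,4\eta)$ lies in the balls of radius $18\eta$ about at least two crowded centers. Each of these balls has mass at most $2$. So the union of the balls $B(v_a,4\eta)$ about crowded centers has mass at most the number of crowded centers.

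For an isolated center, put $\chi_a(u):=\clip(5-|x_u-v_a|/\eta)$ and $\nu_a:=\chi_a^2\nu$. Let $\bar v_a$ be the $\nu_a$-mean of the $x_u$, and let
\[
D_a:=\sum_u\nu_a(u)|x_u-\bar v_a|^2\le\sum_u\nu_a(u)|x_u-v_a|^2\le50\eta^2.
\]
By \eqref{eq:iso}, $\nu(B(v_a,4\eta))\le1+D_a$. Put $D:=\sum_aD_a$, $U:=V_+\setminus\bigcup_aB(v_a,4\eta)$ and $W:=\nu(U)$. Adding the masses gives $m\le N+D+W$. Thus $D\ge d/2$ or $W\ge d/2$.

\smallskip\noindent\textbf{Case 1: $D\ge d/2$.}
Draw $\vp$ from Lemma~\ref{lem:sketch}. For each isolated center, let $g_a$ be the function $u\mapsto\vp(x_u-\bar v_a)$ minus its $\nu_a$-mean, and put $D_a':=\sum_u\nu_a(u)g_a(u)^2$. The first property of $\vp$ gives $D_a'\le D_a$. Writing variances as sums over pairs, the second gives $\E D_a'\ge c_0D_a$. Hence $\sum_aD_a'\ge c_0D/2$ with probability at least $c_0/2$.

On the support of $\chi_a$ we have $|g_a|\le20\eta<1$. A short edge meets at most one of these supports, and $\Delta_e(\chi_ag_a)\le\Delta_e(g_a)+\beta_e/\eta$. The third property of $\vp$ gives $\E\Delta_e(g_a)^2\le C\beta_e^2$. By Markov's inequality, we can fix $\vp$ so that
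\[
\sum_aD_a'\ge c_0d/4,\qquad \sum_{e\text{ short}}w_e\rho_e^2\max_a\Delta_e(\chi_ag_a)^2\le C\En.
\]
Greedily form disjoint groups of isolated centers, each with $\sum D_a'\in[50\eta^2,100\eta^2)$. There are at least $c_0d/(400\eta^2)-\frac12\ge d$ groups.

Take $\theta_a$ for each crowded center, $\chi_a$ for each isolated center, and $\sum_{a\in\Gamma}\chi_ag_a$ for each of $d$ groups $\Gamma$. These $m$ functions are orthogonal in $L^2(\nu)$, because each $g_a$ has $\nu_a$-mean zero. Their norms are at least $c$. Apply \eqref{eq:disjoint} separately to the first $N$ functions and to the $\chi_ag_a$. Then \eqref{eq:short} proves the lemma with $t=0$.

\smallskip\noindent\textbf{Case 2: $W\ge d/2$.}
Take $p:=\lceil C\log(W+2)\rceil$ independent copies $\vp_j$ of $\vp$. The map $\Phi(u):=p^{-1/2}(\vp_j(x_u))_{j\le p}$ takes values in the unit ball of $\R^p$. Define $R>0$ by $(2R)^2=c_0\eta^2/2$. If $|x_u-x_{u'}|>\eta$, then Hoeffding's inequality gives
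\[
\Pr\bigl[|\Phi(u)-\Phi(u')|\le2R\bigr]\le\ee^{-cp}\le\delta/(8W).
\]
Call $u\in U$ \emph{good} if $\nu\{u'\in U:|\Phi(u)-\Phi(u')|\le2R\}\le2\delta$. Maximality of the centers gives $\nu(B(x_u,\eta))<\delta$, so $u$ is good with probability at least $7/8$. Also, $\E(\diam\Phi(e))^2\le C\beta_e^2$ for short edges. By Markov's inequality, we can fix $\Phi$ so that the good nodes have mass at least $W/2$ and
\begin{equation}\label{eq:Phi}
\sum_{e\text{ short}}w_e\rho_e^2(\diam\Phi(e))^2\le C\En.
\end{equation}

Sample $z_1,z_2,\dots$ independently and uniformly from the ball of radius $2$ in $\R^p$. For a good node $u$, find the first $i$ with $|\Phi(u)-z_i|\le R$. Put $u$ into cell $i$ if $|\Phi(u)-z_i|\le(1-\frac1{2p})R$, and discard it otherwise. It is kept with probability $(1-\frac1{2p})^p\ge\frac12$, so some outcome keeps mass at least $W/4$. Each cell has mass at most $2\delta$. The images of different cells are at distance greater than $R/(2p)$.

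Greedily merge cells into disjoint sets $\Gamma$ with masses in $[2\delta,4\delta)$. Since $W\ge d/2\ge1/2$, their number is at least $W/(16\delta)-\frac12\ge4W\ge d+2W$. Write this number as $d+t$. Then $t\ge2W$, so $p\le C\log(t+2)$. Define
\[
\theta_\Gamma(u):=\min\Bigl\{\clip\Bigl(1-\frac{4p}R\dist(\Phi(u),\Phi(\Gamma))\Bigr),\ \min_a\clip\Bigl(\frac{|x_u-v_a|}\eta-2\Bigr)\Bigr\},
\]
omitting the second entry if $N=0$. This function equals $1$ on $\Gamma$. The $m+t$ functions $\theta_a$ and $\theta_\Gamma$ have disjoint supports. On short edges, $\Delta_e(\theta_\Gamma)\le Cp\diam\Phi(e)+\beta_e/\eta$. The lemma follows from \eqref{eq:short}, \eqref{eq:disjoint} and \eqref{eq:Phi}.
\end{proof}

\subsection{Comparison with Procedural Minimizers}

\begin{proof}[Proof of Theorem~\ref{th:fan}]
Let $q(x):=Q(\sum_ix_if_i)$. For Gaussian $g$, the number $\Delta_e(\sum_ig_if_i)$ is the maximum of at most $r^2$ centered Gaussians, each with variance at most $b_e^2$. Hence $\E q(g)\le C\En\log r$, and Lemma~\ref{lem:gauss} gives $\lambda_k\le C\En\log r/s$.

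Next take the vectors from Lemma~\ref{lem:test}. Evaluating the polynomials of degree less than $k$ at $m+t$ distinct points gives a $k$-dimensional subspace of $\R^{m+t}$. Each unit vector in it has at least $t+s$ non-zero coordinates. Divide the vector by its $(t+s)$-th largest absolute coordinate, and truncate all coordinates to $[-1,1]$. The result $y$ is an odd continuous function on $S^{k-1}$, and at least $t+s$ of its coordinates are $\pm1$. Thus $\|\sum_ay_ah_a\|_w^2\ge c(t+s)$, and
\[
\lambda_k\le C\,\frac{\log^2(t+2)}{t+s}\,\En\le C\,\frac{\log^2(s+1)}s\,\En.
\]
If $s>k$, apply this bound to the $2k-1$ vectors $f_i$ with the smallest values $Q(f_i)$. These values sum to at most $2k\En/s$, so $\lambda_k\le C\log^2(k+1)\En/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Normalize the procedural minimizers $f_i$. A set of genus at least $k$ contains a vector orthogonal to $f_1,\dots,f_{k-1}$, so $\gamma_k\le\lambda_k$. The triangle and Cauchy--Schwarz inequalities give $Q(\sum_{i\le k}x_if_i)\le|x|^2\sum_{i\le k}\gamma_i$. This proves the first statement.

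The third statement is Theorem~\ref{th:fan} for vectors attaining $\xi_m$, and the second is its case $m=2k$.

For the fourth, we may assume $\gamma_k>0$. Let $j$ be the least index with $\lambda_j\ge\gamma_k/T$. By the first statement, $2\le j\le k$ and $\gamma_i\le\lambda_i<\gamma_k/T$ for $i<j$. Since $T^2=T+k-2$,
\[
\lambda_j\le\gamma_2+\dots+\gamma_j\le\Bigl(\frac{k-2}T+1\Bigr)\gamma_k=T\gamma_k.\qedhere
\]
\end{proof}

\section{Genus of Functions with Low Influence}\label{sec:cube}

Section~\ref{sec:upper} constructs sets of large genus. To prove optimality, we need a way to exclude them. In this section, expectations and $L^2$ norms $\|\cdot\|$ refer to the uniform measure on $\{\pm1\}^M$.

\smallskip\noindent\textbf{Measuring Influence.}
Let $x^i$ be $x$ with coordinate $i$ flipped. Write $\nabla_ig(x):=\frac12(g(x)-g(x^i))$ and $\E_ig(x):=\frac12(g(x)+g(x^i))$. Fix $t\ge1$, and let
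\[
\omega(z):=\min_{a+b=z}\bigl(|a|/t+b^2\bigr).
\]
This function is even and convex, with $\omega(0)=0$ and $\omega(z)\ge\frac12\min\{z^2,|z|/t\}$.

\begin{theorem}[Genus Bound on the Cube]\label{th:cube}
Let $A$ be a compact symmetric set of functions $g:\{\pm1\}^M\to[-1,1]$, each satisfying $\sum_i\E\,\omega(\nabla_ig)<\frac1{1600}\E g^2$. Then $\gen(A)\le\ee^{Ct}$, regardless of $M$.
\end{theorem}

For a positive semidefinite matrix $P$ with eigenvalues $p_j$, define $\Sv(P):=\sum_jp_j\log(\tr P/p_j)$, where zero eigenvalues contribute $0$.

\begin{lemma}[Entropy of a Covariance Matrix]\label{lem:entropy}
Let $Y:\{\pm1\}^M\to\R^N$ and $\rho_i:=\E_i|Y|^2$. For any positive functions $\theta_i$,
\[
\Sv(\E YY^\T)\le\sum_i\E\bigl[|\nabla_iY|^2\log(1/\theta_i)+\ee^2\theta_i\rho_i\bigr].
\]
\end{lemma}
\begin{proof}
For a random positive semidefinite matrix $Z$, put $\Ent Z:=\E\tr(Z\log Z)-\tr(\E Z\log\E Z)$, and define $\Ent_i$ using $\E_i$. On a product space, $\Ent Z\le\sum_i\E\,\Ent_iZ$; see~\cite{CT14}. For $Z=YY^\T$,
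\[
\Ent Z=\Ent|Y|^2+\Sv(\E Z)\ge\Sv(\E Z),\qquad \Ent_iZ=\Ent_i|Y|^2+\Sv(\E_iZ).
\]
Write $a:=|\nabla_iY|^2\le\rho_i$. The two-point logarithmic Sobolev inequality gives $\Ent_i|Y|^2\le2a$. The matrix $\E_iZ=(\E_iY)(\E_iY)^\T+(\nabla_iY)(\nabla_iY)^\T$ has rank at most two, trace $\rho_i$, and second largest eigenvalue at most $a$. So $\Sv(\E_iZ)\le a\log(\ee\rho_i/a)$. Hence $\Ent_iZ\le a\log(\ee^3\rho_i/a)\le a\log(1/\theta_i)+\ee^2\theta_i\rho_i$, where the last step uses $\log y\le y/\ee$.
\end{proof}

\noindent\textbf{Double-Well Potential.}
Put $\delta:=1/100$ and $\kappa(z):=(1+t^4z^2)^{-1/4}$. Let $\Psi''=\kappa$, with $\Psi(0)=\Psi'(0)=0$. For $z>0$, $\kappa(z)$ decreases and $\sqrt z\,\kappa(z)$ increases. Therefore, for $|z|\le1$,
\begin{equation}\label{eq:Psi}
|z|\kappa(z)\le|\Psi'(z)|\le2|z|\kappa(z),\qquad \Psi(z)\le2z^2\kappa(z)\le4\omega(z),\qquad \kappa(z)\ge\frac1{2t}.
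\end{equation}
Define the smooth even function
\[
J(g):=\sum_i\E\Psi(\nabla_ig)+\delta\,\E\Bigl[\frac{g^4}4-\frac{g^2}2\Bigr].
\]
By \eqref{eq:Psi}, $J$ is negative on the set $A$ of Theorem~\ref{th:cube}.

\begin{lemma}[Index of Critical Points]\label{lem:index}
At every critical point of $J$, the Hessian has at most $2\ee^{900t}$ non-positive eigenvalues.
\end{lemma}
\begin{proof}
A critical point $g$ satisfies $\sum_i\Psi'(\nabla_ig)=\delta(g-g^3)$. Considering a point where $|g|$ is largest shows that $|g|\le1$. For every function $y$,
\begin{equation}\label{eq:crit}
\sum_i\E[\Psi'(\nabla_ig)\nabla_iy]=\delta\,\E[(g-g^3)y].
\end{equation}
Write $\kappa_i:=\kappa(\nabla_ig)$. The Hessian is the form $y\mapsto\sum_i\E[\kappa_i(\nabla_iy)^2]+\delta\E[(3g^2-1)y^2]$. Suppose it is non-positive on orthonormal functions $y_1,\dots,y_N$, and let $Y:=N^{-1/2}(y_1,\dots,y_N)^\T$. Then
\begin{equation}\label{eq:Y}
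\E YY^\T=\I/N,\qquad \sum_i\E[\kappa_i|\nabla_iY|^2]\le\delta.
\end{equation}
We show that $Y$ is close to a function with values in a subspace of dimension at most $\ee^{900t}$.

\smallskip\noindent\textbf{Using Criticality.}
Let $\rho_i:=\E_i|Y|^2$ and $X:=\sum_i\E[\kappa_i(\nabla_ig)^2\rho_i]$. Put $y=g|Y|^2$ in \eqref{eq:crit}, and note that $\nabla_iy=\rho_i\nabla_ig+2(\E_ig)\langle\E_iY,\nabla_iY\rangle$. By \eqref{eq:Psi}, \eqref{eq:Y} and the Cauchy--Schwarz inequality,
\[
X\le\delta+4\sum_i\E\bigl[\kappa_i|\nabla_ig|\sqrt{\rho_i}\,|\nabla_iY|\bigr]\le\delta+4\sqrt{X\delta}.
\]
Hence $X\le18\delta$.

\smallskip\noindent\textbf{Reducing the Number of Coordinates.}
Let $B_i$ be the event $|\nabla_ig|>t^{-2}$. On $B_i$ we have $\kappa_i(\nabla_ig)^2\ge t^{-4}/2$, and off $B_i$ we have $\kappa_i\ge1/2$. Putting $y=g$ in \eqref{eq:crit} gives $\sum_i\E[\kappa_i(\nabla_ig)^2]\le\delta$. So the set $K:=\{i:\Pr[B_i]\ge\ee^{-4t}\}$ has size at most $\ee^{8t}$.

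Split $\nabla_iY=\alpha_i+\beta_i$, where $\alpha_i:=\mathbf 1_{B_i}\nabla_iY$. By \eqref{eq:Psi} and \eqref{eq:Y}, we have $\sum_i\|\nabla_iY\|^2\le2t\delta$ and $\sum_i\|\beta_i\|^2\le2\delta$. Let $h^{\le t}$ be the part of the Fourier expansion of $h$ of degree at most $t$. Hypercontractivity~\cite[Chapter~9]{OD14} and H\"older's inequality give, for scalar $h$,
\[
\|h^{\le t}\|^2\le3^t\|h\|_{4/3}^2\le3^t\Pr[h\ne0]^{1/2}\|h\|^2.
\]
Applying this to each component gives $\sum_{i\notin K}\|\alpha_i^{\le t}\|^2\le3^t\ee^{-2t}\cdot2t\delta\le\delta$. Let $Y'$ be the conditional expectation of $Y$ given the coordinates in $K$. Separating high and low degrees, we obtain
\begin{equation}\label{eq:junta}
\|Y-Y'\|^2\le\frac1t\sum_i\|\nabla_iY\|^2+\sum_{i\notin K}\|(\nabla_iY)^{\le t}\|^2\le2\delta+2(\delta+2\delta)=8\delta.
\end{equation}

\smallskip\noindent\textbf{Bounding the Entropy.}
Let $\theta_i:=\max\{t\kappa_i(\nabla_ig)^2,\ee^{-8t}\}$. We claim that $\log(1/\theta_i)\le16t\kappa_i$. This is clear off $B_i$. On $B_i$, with $z:=|\nabla_ig|$, we have $t\kappa_i\ge z^{-1/2}/2$, so $\log(1/\theta_i)\le\log(2z^{-3/2})\le3z^{-1/2}\le6t\kappa_i$.

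For an assignment $\zeta$ to the coordinates outside $K$, let $Y_\zeta$ be the corresponding restriction of $Y$, and put $P_\zeta:=\E Y_\zeta Y_\zeta^\T$. Averaging Lemma~\ref{lem:entropy} over $\zeta$ gives
\[
\E_\zeta\Sv(P_\zeta)\le16t\delta+\ee^2\bigl(tX+|K|\ee^{-8t}\bigr)\le9t.
\]
Let $\Pi_\zeta$ project onto the eigenspaces of $P_\zeta$ with eigenvalues greater than $\ee^{-900t}\tr P_\zeta$. Its rank is at most $\ee^{900t}$, and $\|Y_\zeta-\Pi_\zeta Y_\zeta\|^2\le\Sv(P_\zeta)/(900t)$. Together with \eqref{eq:junta}, this shows that some $\zeta$ has
\[
\|Y'-Y_\zeta\|^2+\|Y_\zeta-\Pi_\zeta Y_\zeta\|^2\le9\delta.
\]
Regard $Y_\zeta$ as a function on the whole cube. By \eqref{eq:Y} and \eqref{eq:junta},
\[
1-\frac{\operatorname{rank}\Pi_\zeta}N=\|Y-\Pi_\zeta Y\|^2\le\|Y-\Pi_\zeta Y_\zeta\|^2\le\bigl(\sqrt{8\delta}+\sqrt{18\delta}\bigr)^2=\frac12.
\]
Thus $N\le2\ee^{900t}$.
\end{proof}

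\begin{proof}[Proof of Theorem~\ref{th:cube}]
Add a small generic quadratic form to $J$, obtaining an even Morse function $\widetilde J$ that is still negative on $A$. The quartic term makes $\widetilde J$ coercive, and keeps its critical points in a fixed compact set. By Lemma~\ref{lem:index} and compactness, they all have index at most $N_0:=\lfloor2\ee^{900t}\rfloor$ if the perturbation is small enough.

Choose a regular value $-\eps<0$ with $A\subseteq\Omega:=\{\widetilde J\le-\eps\}$. As $0\notin\Omega$, the map $g\mapsto-g$ acts freely on $\Omega$. By Morse theory~\cite[\S3]{Mil63}, the quotient has the homotopy type of a CW complex of dimension at most $N_0$. By cellular approximation, the map classifying the double cover $\Omega\to\Omega/\pm$ can be taken into $\R P^{N_0}$. It lifts to an odd map $\Omega\to S^{N_0}$. Hence $\gen(A)\le N_0+1$.
\end{proof}

\appendix
\section{Examples}\label{sec:example}

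Examples~\ref{ex:torus} and~\ref{ex:xi} prove the second and third statements of Theorem~\ref{th:opt}. Example~\ref{ex:hub} proves the first and fourth.

\smallskip\noindent\textbf{Conventions.}
We may prescribe the positive node weights freely. Indeed, multiply all edge weights by a small factor, and supply the missing node weights by singleton edges, which also occur in the examples of~\cite{CTZ15}. This multiplies $Q$ and $\Lo_w$ by the same factor, and leaves our ratios unchanged. When a claimed factor involving $\gamma_m$ is bounded by a constant, the complete graph on $m$ nodes serves as the example after decreasing $c$.

\begin{example}[The Logarithmic Factor Is Necessary]\label{ex:torus}
For $2\le k\le m$ and $r\ge2$, there is a connected hypergraph of rank at most $r$ such that $\lambda_k\ge c\min\{\log r,\log^2k\}\cdot\gamma_m$ for all procedural minimizers.
\end{example}
\begin{proof}
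Let $t:=c_1\min\{\sqrt{\log r},\log k\}$ for a small absolute constant $c_1$. We may assume $t\ge1$. Put $d:=9m^2$, and let $V$ be the grid of mesh $1/q$ in the torus $(\R/\mathbb Z)^d$, where $q$ is sufficiently large in terms of $d,r,t$. Every node has weight $q^{-d}$. Choose the edges and their weights so that
\[
Q(f)=q^2\sum_{i=1}^d\E\bigl(f(x+\mathbf e_i/q)-f(x)\bigr)^2+q^2\,\E\,\Delta_{\{x,\,x+\sigma^1/q,\dots,\,x+\sigma^{r-1}/q\}}(f)^2,
\]
where $x\in V$ and $\sigma^1,\dots,\sigma^{r-1}\in\{\pm1\}^d$ are independent and uniform.

\smallskip\noindent\textbf{Bounding $\gamma_m$.}
The $d$ functions $h_a(x):=\sqrt2\cos(2\pi x_a)$ are orthonormal, and $Q(h_a)\le\Gamma:=40\pi^2$. Suppose that $i\le m$ and that the unit procedural minimizers $f_1,\dots,f_{i-1}$ have $Q\le9\Gamma$. By Bessel's inequality, some $a$ has $\sum_{j<i}\langle h_a,f_j\rangle_w^2\le m/d$, and hence $\sum_{j<i}|\langle h_a,f_j\rangle_w|\le1/3$. The component of $h_a$ orthogonal to the $f_j$ has norm at least $2/3$, and has $\sqrt Q\le2\sqrt\Gamma$. Thus $\gamma_i\le9\Gamma$. By induction, $\gamma_m\le9\Gamma$.

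It remains to show $\lambda_k\ge\eps t^2$ for a small absolute constant $\eps\in(0,1)$. Let $A$ be a compact symmetric set of unit vectors $f$ with $Q(f)\le\eps t^2$. We prove $\gen(A)\le\ee^{Ct}$, which is less than $k$ when $c_1$ is small.

\smallskip\noindent\textbf{Passing to Smooth Functions.}
Let $D:=\lceil2t\sqrt d\rceil$ and $q>2D$. Let $P$ be convolution with the Fej\'er kernel, whose multiplier at an integer frequency $j\in(-q/2,q/2]^d$ is $\prod_i\max\{0,1-|j_i|/D\}$. As $P$ is an average of translations, $Q(Pf)\le Q(f)$. The multiplier differs from $1$ by at most $\sqrt d\,|j|/D$, and the first term of $Q$ is at least $\sum_j|j|^2|\hat f(j)|^2$. So $\|f-Pf\|_w^2\le dQ(f)/D^2\le1/4$ on $A$.

Therefore $p:=Pf/\|Pf\|_w$ is odd and continuous in $f$, and $Q(p)\le4\eps t^2$. It extends to a trigonometric polynomial on the torus with $\int p^2=1$ and degree less than $D$ in each variable. Such polynomials form a compact set independent of $q$. For large $q$, Taylor expansion of the second term of $Q$ gives
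\[
\int\E\max_l\langle\nabla p(x),\sigma^l\rangle^2\,dx\le5\eps t^2.
\]
Let $K(z):=\min_{a+b=z}(\|a\|_1+t|b|)\ge|z|$. Montgomery-Smith~\cite{Mon90} proved that $\Pr[\langle z,\sigma\rangle\ge cK(z)]\ge c\,\ee^{-Ct^2}$ for a uniform sign vector $\sigma$. For small $c_1$, this probability is at least $1/(r-1)$. Hence
\begin{equation}\label{eq:K}
\int K(\nabla p)^2\le C\eps t^2.
\end{equation}

\smallskip\noindent\textbf{Truncating at Dyadic Levels.}
The torus satisfies $\int p^2\log p^2\le C\int|\nabla p|^2$ with a constant independent of $d$; see~\cite[Chapter~5]{BGL14}. By \eqref{eq:K}, the region $|p|>2^{Ct^2}$ contributes at most $1/4$ to $\int p^2$. So does the region $|p|<1/2$. Let $\mathcal T$ be the set of powers of two in $[1/4,2^{Ct^2}]$, and put $g_\tau:=\psi_\tau(p)$. At every point outside the two regions, $2\tau\le|p|<4\tau$ for some $\tau\in\mathcal T$. Therefore
\begin{equation}\label{eq:mass}
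\sum_{\tau\in\mathcal T}\tau^2\int g_\tau^2\ge\frac1{32}.
\end{equation}
The gradient of $g_\tau$ is $\nabla p/\tau$ where $\tau<|p|<2\tau$, and vanishes almost everywhere else. Also, $\sum_i\omega(z_i/\tau)\le K(z)/(t\tau)+K(z)^2/(t\tau)^2$ by the definitions. So \eqref{eq:K} gives
\begin{equation}\label{eq:infl}
\sum_{\tau\in\mathcal T}\tau^2\sum_i\int\omega(\partial_ig_\tau)\le\int\Bigl(\frac{|p|K(\nabla p)}t+\frac{K(\nabla p)^2}{t^2}\Bigr)\le C\sqrt\eps.
\end{equation}

\smallskip\noindent\textbf{Passing to the Cube.}
Let $G_\tau$ be the conditional expectation of $g_\tau$ given the first $L$ binary digits of every coordinate. It is a function from $\{\pm1\}^{dL}$ to $[-1,1]$, odd and continuous in $f$. The $g_\tau$ are uniformly Lipschitz, so for large $L$, \eqref{eq:mass} gives $\sum_\tau\tau^2\E G_\tau^2\ge1/64$ throughout $A$. Flipping digit $l$ of coordinate $i$ moves a point by $\pm2^{-l}\mathbf e_i$. By convexity of $\omega$,
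\[
\E\,\omega(\nabla_{(i,l)}G_\tau)\le2\int\omega\Bigl(\frac{g_\tau(x+2^{-l}\mathbf e_i)-g_\tau(x)}2\Bigr)dx\le2^{-l}\int\omega(\partial_ig_\tau).
\]
Sum over $i$ and $l$, and use \eqref{eq:infl}. For sufficiently small $\eps$,
\[
\sum_{\tau\in\mathcal T}\tau^2\Bigl(\sum_{i,l}\E\,\omega(\nabla_{(i,l)}G_\tau)-\frac{\E G_\tau^2}{1600}\Bigr)\le-c.
\]
So $A$ is covered by the compact symmetric sets on which the summand for $\tau$ is at most $-c/|\mathcal T|$. Each has genus at most $\ee^{Ct}$ by Theorem~\ref{th:cube}. Since $|\mathcal T|\le Ct^2$, subadditivity completes the proof.
\end{proof}

\begin{example}[The Bound in Terms of $\xi_m$ Is Optimal]\label{ex:xi}
For $2\le k\le m$ and $r\ge2$, there is a hypergraph of rank at most $r$ with $\lambda_k\ge c\,\frac ms\,\ell\cdot\xi_m>0$.
\end{example}
\begin{proof}
If $s>k$, then $m/s\le2$, and Example~\ref{ex:torus} suffices. Otherwise, put $k_0:=\max\{s,2\}\le k$ and $m_0:=k_0+s-1\le2s$. Let $H_0$ be given by Example~\ref{ex:torus} for $(k_0,m_0,r)$. Obtain $H$ by adding $k-k_0=m-m_0$ nodes that lie only in singleton edges. The vectors vanishing on these nodes form a subspace of codimension $k-k_0$. Hence $\lambda_k(H)\ge\lambda_{k_0}(H_0)\ge c\,\ell\,\gamma_{m_0}(H_0)>0$.

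Take the first $m_0$ procedural minimizers of $H_0$ and the indicators of the new nodes, all normalized. Split them into $m_0$ groups of size at least $\lfloor m/m_0\rfloor$, each containing one minimizer. The span of a group of size $j$ has an orthonormal basis in which every vector has coefficient $j^{-1/2}$ on that minimizer. Since $Q$ ignores the new nodes, $\xi_m(H)\le\gamma_{m_0}(H_0)/\lfloor m/m_0\rfloor\le\frac{4s}m\gamma_{m_0}(H_0)$. In both cases, $\xi_m>0$ follows from $\lambda_k>0$ and Theorem~\ref{th:main}.
\end{proof}

\begin{example}[Procedural Minimizers Far from the Spectrum]\label{ex:hub}
The first and fourth statements of Theorem~\ref{th:opt} hold.
\end{example}
\begin{proof}
Let $L+1\ge8$ be a power of two, and let $0<\theta\le1/2$. Put $a_0:=\theta$, $a_1=\dots=a_L:=1$ and $A:=L+\theta$. There is a hub $o$, and for $0\le j\le L$ there is an edge $\{o,u_j,v_j\}$ of weight $a_j$. The nodes $u_j$ and $v_j$ have weight $a_j$. The weight $M$ of the hub is defined by $\frac1M+\frac1{2A}=\frac1{2(1-\theta)}$, so $0<M\le3$. There are $n=2L+3$ nodes.

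\smallskip\noindent\textbf{Finding Procedural Minimizers.}
For $f$ orthogonal to $\vec1$, we have $Q(f)\ge\frac12\|f-f(o)\vec1\|_w^2\ge\frac12\|f\|_w^2$. Equality holds on the $L$-dimensional space of such $f$ with $f(o)=0$ and $f(u_j)=f(v_j)$ for all $j$. Take an orthogonal basis of this space as $f_2,\dots,f_{L+1}$.

The vectors orthogonal to $f_1,\dots,f_{L+1}$ are given by $f(u_j)=\alpha+y_j$, $f(v_j)=\alpha-y_j$ and $f(o)=\alpha+z$, where $\alpha=-Mz/(2A+M)$. For these vectors,
\[
\|f\|_w^2=2\sum_ja_jy_j^2+2(1-\theta)z^2,\qquad Q(f)=\sum_ja_j\bigl(|y_j|+\max\{|y_j|,|z|\}\bigr)^2.
\]
Let $\beta:=(1-\theta)/(L+1)\le1/4$. Checking the cases $|y|\ge|z|$ and $|y|\le|z|$ shows that
\[
\bigl(|y|+\max\{|y|,|z|\}\bigr)^2\ge4(1-\beta)y^2+4\beta z^2,
\]
with equality if $|y|=|z|$. Since $\beta A=(1-\beta)(1-\theta)$, we get $\D_w(f)\ge2(1-\beta)$, with equality if all $|y_j|=|z|$.

Let $(z,y_1,\dots,y_L)$ range over the rows of a Hadamard matrix, and put $y_0:=z$. This gives $L+1$ orthogonal minimizers, which we take as $f_{L+2},\dots,f_{2L+2}$. The only remaining direction is $y_0=1-\theta$, $z=-\theta$ and $y_1=\dots=y_L=0$. Therefore
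\[
\gamma_n=\frac{L\theta}{2(1-\theta)}+2(1-\theta)\in\Bigl[\frac{L\theta}2,\ L\theta+2\Bigr].
\]

\smallskip\noindent\textbf{A Gap in the Spectrum.}
Suppose $\Lo_wf=\lambda f$, with $\lambda>4$ and $\max|f|=1$. Edge $j$ moves measure at rate at most $2a_j$, so $|f(u_j)|,|f(v_j)|\le2/\lambda<1/2$. Hence $|f(o)|=1$. The hub is thus the unique maximum of every edge $j$, or the unique minimum of every edge $j$, and each of these edges has discrepancy at least $1/2$. So $\lambda M\ge A/2$. Therefore no eigenvalue lies in $(4,L/6)$.

\smallskip\noindent\textbf{Choosing the Parameters.}
In a disjoint union, both $Q$ and $\|\cdot\|_w^2$ add over the components. We thus obtain procedural minimizers by first listing an orthogonal basis, starting with $\vec1$, of the vectors that are constant on components. We then list the other minimizers of the components in increasing order of $\D_w$.

For the first statement, we may assume that $m/s$ is large. Take the largest admissible $L$ with $2L+3\le m/s$, and let $\theta:=1/L$. Use $s$ disjoint copies, and add nodes lying only in singleton edges until there are $m$ nodes. Then $0<\gamma_m\le3$. The vectors supported on the hubs form a subspace of codimension $m-s=k-1$, on which $\D_w=A/M$. Hence $\lambda_k\ge L/3\ge cm/s$.

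For the fourth statement, we may assume that $k$ is large. Take the largest admissible $L$ with $2L+3\le k$, let $\theta:=L^{-1/2}$, and pad one copy to $k$ nodes in the same way. Then $\gamma_k=\Theta(\sqrt k)$, while every eigenvalue is at most $4$ or at least $L/6\ge ck$.
\end{proof}

\end{document}
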